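\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\d{{\mathrm d}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}

\title{Instability of Elliptic Relative Equilibria of Ring Systems\\ at Every Eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two instability criteria for elliptic relative equilibria of the planar $n$-body problem. They depend only on the Hessian of the central configuration, and they hold for every $n$ and every eccentricity $e\in[0,1)$. The first concerns configurations with a mirror symmetry: the number of real Floquet multipliers larger than $1$ is at least the difference of the Morse indices of the even and odd parts of the Hessian. The second turns a gap in the spectrum of the Hessian into an exact count of large multipliers. As applications, we prove Moeckel's dominant mass conjecture at every eccentricity for $k$ concentric regular $p$-gons with arbitrary ring masses, radii and twists, provided $p^2\ge4\cdot10^4k^3\log p$. We also show that every spiderweb configuration with at least two rings is unstable, for all masses and all eccentricities.
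\end{abstract}

\section{Introduction and main results}

Consider $n\ge3$ bodies with masses $m_i>0$ and positions $q_i\in\R^2=\C$, moving according to
\begin{equation}\label{newton}
m_i\ddot q_i=\frac{\partial U}{\partial q_i},\qquad U(q)=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}.
\end{equation}
After a translation and a dilation, a {\it central configuration} $a=(a_i)$ is a solution of
\begin{equation}\label{cc}
\sum_{j\ne i}m_j\frac{a_i-a_j}{|a_i-a_j|^3}=a_i\qquad\text{for all }i.
\end{equation}
If $\zeta(t)$ is a Kepler orbit, $\ddot\zeta=-\zeta/|\zeta|^3$, of eccentricity $e\in[0,1)$, then $q(t)=\zeta(t)a$ solves \eqref{newton}. Meyer and Schmidt \cite{MS} named this solution an {\it elliptic relative equilibrium} (ERE). They split its linearization into a translational part, a Keplerian part and an {\it essential part}
\begin{equation}\label{ess}
x''+2Jx'=\frac{Kx}{1+e\cos\theta},\qquad x\in E.
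\end{equation}
Here $\theta$ is the true anomaly, $E$ is a Euclidean space of dimension $2n-4$, $J$ is the rotation by a right angle, and $K$ is the Hessian of $U+\frac12\sum m_i|q_i|^2$ at $a$ in the mass metric (see Section 2). We write $\xi_e(\theta)$ for the fundamental solution of \eqref{ess}. The eigenvalues of $\xi_e(2\pi)$ are the {\it multipliers}. The ERE is {\it spectrally stable} if they all have modulus $1$, and {\it spectrally unstable} otherwise.

Most of what is known for $e>0$ concerns cases where \eqref{ess} splits into blocks with two degrees of freedom. These include the Lagrangian solutions \cite{MSS,HLS}, the Euler and Euler--Moulton solutions \cite{ZL1,ZL2}, and the restricted four-body problem studied by Liu and Zhou \cite{LZ}. The regular polygon, with or without a central body, also splits into small blocks. It was treated by Maxwell, Moeckel and Roberts for $e=0$ \cite{Max,Moe2,Rob2}, and in \cite{HLO,OW} for $e>0$.

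For general configurations the subject is guided by two questions of Moeckel \cite[Problems 15 and 16]{ACS}. The first, known as the {\it dominant mass conjecture}, asks whether a stable relative equilibrium must contain a body at least ten times as heavy as all the others together. The second asks whether its configuration must be a nondegenerate minimum. For $e=0$, Roberts \cite{Rob1} used a trace inequality to prove instability for $n\ge24306$ equal masses, and Hu and Wu \cite{HW2} recently answered both questions affirmatively for four bodies. The trace inequality comes from the characteristic polynomial of an autonomous system, and it is not available for $e>0$. One general criterion that does hold for all $e$ is the parity law of Hu and Wu \cite{HW1}, which extends the circular result of \cite{HS}: a nondegenerate central configuration of odd Morse index has a real multiplier larger than $1$.

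In this paper we treat systems of several rings. For these, the blocks of \eqref{ess} given by the symmetry are arbitrarily large, and the configuration is not known explicitly. A {\it $(k,p)$-ring system} is a central configuration made of $k$ regular $p$-gons centered at the origin, called rings, and possibly one body of mass $m_0$ at the origin. The $p$ bodies of a ring have equal masses. The rings may have different masses, radii and orientations. We put $m_0=0$ if there is no central body. Thus the ring systems are exactly the central configurations that are invariant, together with their masses, under the rotation by $2\pi/p$. Our first result is Moeckel's conjecture for ring systems with many bodies per ring.

\begin{theorem}\label{thm:ring}
Consider a $(k,p)$-ring system with $p\ge3$ and
\begin{equation}\label{hyp}
p^2\ge4\cdot10^4\,k^3\log p,
\end{equation}
and let $M_*$ be the total mass of its rings. If its ERE is spectrally stable for some $e\in[0,1)$, then there is a central body, and
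\[
m_0\ge\frac{p^2}{2\cdot10^4\,k^3}\,M_*>12\,M_*.
\]
\end{theorem}

The factor $p^2$ is that of Maxwell's criterion, according to which a single circular ring with $p$ large is stable when $m_0$ exceeds approximately $0.435\,p^2M_*$ \cite{Max,Rob2}. So the exponent of $p$ cannot be improved. Since $k\le n/p$, the theorem applies to every central configuration with a rotational symmetry of order $p$ such that $p^5\ge4\cdot10^4n^3\log p$. If its masses are equal, such a configuration is unstable at every eccentricity.

A ring system is a {\it spiderweb} if all its rings have their vertices on the same $p$ rays. Spiderwebs exist for all $k$, all $p$ and all ring masses \cite{CDL,HR}, and Saari \cite{Saa} used them as discrete models of galaxies. For them no relation between $k$ and $p$ is needed, and no central mass restores stability.

\begin{theorem}\label{thm:web}
Let $k\ge2$ and $p\ge2$. For every spiderweb with $k$ rings of $p$ bodies, with or without a central body, and for every $e\in[0,1)$, the ERE has at least $k-1$ real multipliers larger than $1$. In particular it is spectrally unstable.
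\end{theorem}

Both theorems follow from general criteria. A reflection of the plane that preserves $a$ and the masses induces an orthogonal involution $S$ of $E$, which commutes with $K$ and anticommutes with $J$.

\begin{theorem}\label{thm:index}
Let $a$ be a central configuration with a mirror symmetry $S$. Let $V\subset E$ be a subspace invariant under $K$, $J$ and $S$, on which $K$ is invertible. Denote by $\phi_\pm$ the Morse index of $K$ on $V_\pm=V\cap\ker(S\mp I)$. Then for every $e\in[0,1)$,
\[
\sum_{\omega\in(1,\infty)}\dim\ker\big(\xi_e(2\pi)-\omega I\big)\ge|\phi_+-\phi_-|.
\]
\end{theorem}

In the presence of a mirror, this replaces the parity law by an integer invariant. It also bears on Moeckel's second question. If a nondegenerate symmetric configuration is stable for a single eccentricity, then $\phi_+=\phi_-$. In particular it is a minimum as soon as it is a minimum among symmetric configurations. For even $k$, one of the multipliers in Theorem \ref{thm:web} is already predicted by parity in the rotationally symmetric subspace. For odd $k$, parity in that subspace gives nothing.

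The second criterion needs no symmetry. Put $T_e=\int_0^{2\pi}(1+e\cos\theta)^{-1/2}\d\theta$.

\begin{theorem}\label{thm:gap}
Let $a$ be any central configuration, and let $V\subset E\otimes\C$ be a complex subspace invariant under $K$ and $J$. Let $s_1,\dots,s_N$ be the square roots of the positive eigenvalues of $K|_V$, repeated according to multiplicity. Suppose that $\gamma\ge5$ and $|\gamma-s_j|\ge2$ for all $j$. Then for every $e\in[0,1)$, the restriction of \eqref{ess} to $V$ has exactly $\#\{j:s_j>\gamma\}$ multipliers of modulus larger than $\exp(\gamma T_e)$.
\end{theorem}

\begin{remark}
We do not settle Moeckel's conjecture in general. Theorem \ref{thm:ring} requires a rotational symmetry of high order, and we do not treat arbitrary configurations with $e>0$, even for equal masses. For $e=0$, bounds of this type can also be obtained from Roberts' trace inequality; the point here is the uniformity in $e$. The numerical constants have not been optimized.
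\end{remark}

The proofs borrow several ideas. For autonomous systems, Theorem \ref{thm:index} is a count of the type found by Grillakis \cite{Gri} and Jones \cite{Jon} for standing waves. To pass to $e>0$ we use the three-term Fourier recurrence of Mart\'inez, Sam\`a and Sim\'o \cite{MSS}, which gave the even multiplicity of the $1$-degenerate curves and surfaces in \cite{ZL1,LZ}. Lemma \ref{lem:one} is closely related to the semisimplicity of the multiplier $1$ proved in \cite{HW1}; we give a direct proof of the form we need. Theorem \ref{thm:gap} is a roughness estimate for exponential dichotomies (cf. \cite{Cop}), made uniform in $e$ by a change of time similar to the blow-up in \cite{HO}.

The rest of the paper has five sections. Section 2 recalls the reduction. Theorems \ref{thm:index} and \ref{thm:gap} are proved in Sections 3 and 4. Sections 5 and 6 apply them to spiderwebs and to general ring systems.

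\section{The Reduction of the Linearized System}

We regard $\C^n$ as a real Euclidean space with the inner product $\langle x,y\rangle=\Re\sum m_ix_i\bar y_i$, and we write $J$ for multiplication by $\sqrt{-1}$. Let $u_{ij}=(a_i-a_j)/|a_i-a_j|$, and let a dot denote the scalar product of the plane. Define symmetric operators $K$ and $L$ by
\begin{align}
\langle Kx,x\rangle&=\langle x,x\rangle+\sum_{i<j}\frac{m_im_j}{|a_i-a_j|^3}\Big(3\big(u_{ij}\cdot(x_i-x_j)\big)^2-|x_i-x_j|^2\Big),\label{K}\\
\langle Lx,x\rangle&=\sum_{i<j}\frac{m_im_j}{|a_i-a_j|^3}\,|x_i-x_j|^2.\label{L}
\end{align}
The form \eqref{K} is the Hessian of
\[
W(q)=U(q)+\tfrac12\sum m_i|q_i|^2
\]
at $a$, which is a critical point of $W$ by \eqref{cc}. Adding the values of \eqref{K} at $x$ and at $Jx$ gives
\begin{equation}\label{KL}
K+J^{-1}KJ=2I+L.
\end{equation}

Write a variation of the ERE as $\delta q=\zeta x$. By the homogeneity and the rotational invariance of $U$, the variational equation is
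\[
\ddot x+2(\dot\zeta/\zeta)\dot x=|\zeta|^{-3}Kx.
\]
Let $\theta$ be the true anomaly and put
\[
\rho(\theta)=1+e\cos\theta.
\]
With $|\zeta|^2\dot\theta=c$ and $|\zeta|=c^2/\rho$, the equation becomes
\begin{equation}\label{main}
\rho\,(x''+2Jx')=Kx.
\end{equation}

On translations we have $K=I$ and $L=0$. Moreover $Ka=3a$, $KJa=0$, $La=a$ and $LJa=Ja$. Hence the orthogonal complement $E$ of the translations, $a$ and $Ja$ is invariant under $K$, $L$ and $J$. The restriction of \eqref{main} to $E$ is the essential part \eqref{ess}. By \eqref{L}, $L$ is positive definite on $E$.

Let $g$ be a linear isometry of the plane with $ga_i=a_{\pi(i)}$ and $m_{\pi(i)}=m_i$ for a permutation $\pi$. Then $(\hat gx)_{\pi(i)}=gx_i$ defines an orthogonal map that preserves $E$ and commutes with $K$. It commutes with $J$ if $g$ is a rotation, and it anticommutes with $J$ if $g$ is a reflection. In the second case $S=\hat g$.

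In Sections 3 and 4, $i$ is the imaginary unit of the complexification $E\otimes\C$. We denote by $(\cdot,\cdot)$ the Hermitian product on this space, linear in the first argument. Bars and transposes refer to a real orthonormal basis. Then
\[
\sigma=-iJ
\]
is a Hermitian involution.

\section{The Real Multipliers and the Morse Indices}

Throughout this section, $V$ and $S$ are as in Theorem \ref{thm:index}, and all operators are restricted to $V$. Since $J$ exchanges $V_+$ and $V_-$, these spaces have a common dimension $d$.

\subsection{The recurrence}

Let $\lambda\ge0$. A solution of \eqref{main} with multiplier $\exp(2\pi\lambda)$ has the form $x=\exp(\lambda\theta)u$, where $u=\sum_{l\in\Z}u_l\exp(il\theta)$ is periodic. Put
\begin{equation}\label{D}
D_l=(\lambda+il)(\lambda+il+2J)=\lambda^2-l^2-2l\sigma+2i\lambda(l+\sigma),\qquad y_l=D_lu_l.
\end{equation}
Then \eqref{main} is equivalent to
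\begin{equation}\label{rec}
y_l+\frac e2(y_{l-1}+y_{l+1})=Ku_l,\qquad l\in\Z.
\end{equation}

Suppose that $(y_l)$ is square summable and that \eqref{rec} holds for all $l\ge1$. Take the product of the $l$-th equation with $K^{-1}y_l$ and sum over $l\ge1$. The left side is real, except for the term that contains $y_0$. Taking imaginary parts, we obtain
\begin{equation}\label{flux}
\frac e2\Im(y_0,K^{-1}y_1)+2\lambda\sum_{l\ge1}\big((l+\sigma)u_l,u_l\big)=0.
\end{equation}
Note that $l+\sigma\ge1$ for $l\ge2$, and that $1+\sigma\ge0$.

The first lemma says that real multipliers cannot converge to $1$ from above as $e$ varies.

\begin{lemma}\label{lem:one}
For every $e_0<1$ there is $\delta_0>0$ such that, for $0\le e\le e_0$, equation \eqref{main} on $V$ has no multiplier in the interval $(1,\exp(2\pi\delta_0)]$.
\end{lemma}

\begin{proof}
Otherwise there are $e_j\to e\le e_0$, $\lambda_j\downarrow0$, and real solutions $\exp(\lambda_j\theta)u^{(j)}$ with $u^{(j)}$ periodic and with initial data of norm $1$. Along a subsequence, $u^{(j)}$ converges in $C^2$ to a nonzero real periodic solution $u$ for the eccentricity $e$. From now on $u_l$ and $y_l$ refer to this limit, for which $\lambda=0$ and $y_0=0$. Put $c=\frac e2K^{-1}y_1$.

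{\bf Step 1.} {\it A solution without negative frequencies.} Equation \eqref{rec} for $l=0$ gives $u_0=c+\bar c$. Define
\[
x=\sum_{l\ge0}x_l\exp(il\theta),\qquad x_0=c,\quad x_l=u_l\ \ (l\ge1).
\]
Since $D_0=0$ when $\lambda=0$, the coefficients of $x$ satisfy \eqref{rec} for every $l\in\Z$. So $x$ is a periodic solution of \eqref{main}. It is nonzero because $u=x+\bar x$.

{\bf Step 2.} {\it Its Wronskian vanishes.} Apply \eqref{flux} to $u^{(j)}$, for which $y_0^{(j)}=(\lambda_j^2+2i\lambda_j\sigma)u_0^{(j)}$. Divide by $2\lambda_j$ and let $j\to\infty$. This gives
\[
\Re(\sigma u_0,c)+\sum_{l\ge1}\big((l+\sigma)u_l,u_l\big)=0.
\]
We have $(\sigma\bar c,c)=-i\,\bar c^{\,T}J\bar c=0$, because $J$ is antisymmetric. Therefore
\begin{equation}\label{mean}
\sum_{l\ge0}\big((l+\sigma)x_l,x_l\big)=0.
\end{equation}
The function $h=\Im(x'+Jx,x)$ is constant. Indeed, by \eqref{main},
\[
h'=\Im\big[\rho^{-1}(Kx,x)+(x',x')-2\Re(Jx',x)\big]=0.
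\]
The mean value of $h$ is the left side of \eqref{mean}. So $h\equiv0$.

{\bf Step 3.} {\it The contradiction.} By \eqref{main}, the function
\[
v=x/\rho=K^{-1}(x''+2Jx')=\sum_{l\ge1}v_l\exp(il\theta),\qquad v_l=K^{-1}y_l,
\]
has only positive frequencies. Since $\rho$ is real, $h=\rho^2\Im(v'+Jv,v)$. Hence $\Im(v'+Jv,v)\equiv0$, and taking the mean value gives
\[
\sum_{l\ge1}\big((l+\sigma)v_l,v_l\big)=0.
\]
Thus $v=v_1\exp(i\theta)$, with $v_1\ne0$ and $\sigma v_1=-v_1$. From $x=\rho v$ we get $x_1=v_1$, and so
\[
Kv_1=y_1=(-1-2\sigma)v_1=v_1.
\]
As $Jv_1=-iv_1$, identity \eqref{KL} now gives $(Lv_1,v_1)=0$. This is impossible, since $L$ is positive definite on $E$.
\end{proof}

\subsection{The reduction to a symmetric matrix}

Let $\lambda>0$. By \eqref{D}, each $D_l$ is invertible, $\|D_l^{-1}\|\le\lambda^{-2}$, and $\|D_l^{-1}\|\to0$ as $|l|\to\infty$. On square summable sequences $(y_l)_{l\ge1}$ with values in $V\otimes\C$, define
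\[
(\mathcal Ty)_l=y_l+\frac e2(y_{l-1}+y_{l+1}),\qquad
(\mathcal By)_l=K^{-1}(\mathcal Ty)_l-D_l^{-1}y_l,
\]
with the convention $y_0=0$.

\begin{lemma}\label{lem:half}
If $0<e<1$, then $\mathcal B$ is invertible for every $\lambda>0$. If $e=0$, it is invertible for all but finitely many $\lambda>0$.
\end{lemma}

\begin{proof}
We have $\mathcal T\ge1-e$, so $\mathcal B$ is a compact perturbation of an invertible operator. It suffices to examine its kernel. Let $\mathcal By=0$ and $u_l=D_l^{-1}y_l$. Identity \eqref{flux} with $y_0=0$ shows that $u_l=0$ for $l\ge2$ and that $\sigma u_1=-u_1$.

If $e>0$, the equation for $l=2$ reads $\frac e2y_1=0$, so $y=0$. If $e=0$, the equation for $l=1$ reads $Ku_1=(\lambda^2+1)u_1$. This forces $u_1=0$ for all but finitely many $\lambda$.
\end{proof}

Let $G$ be the $(1,1)$ block of $\mathcal B^{-1}$. Given $y_0$, the equations \eqref{rec} with $l\ge1$ have a unique square summable solution, and it satisfies $y_1=-\frac e2GK^{-1}y_0$. Since $D_{-l}=\overline{D_l}$, the equations with $l\le-1$ similarly give $y_{-1}=-\frac e2\overline GK^{-1}y_0$. The remaining equation, for $l=0$, becomes $\Phi y_0=0$, where
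\begin{equation}\label{Phi}
\Phi(\lambda,e)=K^{-1}-D_0^{-1}-\frac{e^2}4K^{-1}(G+\overline G)K^{-1}.
\end{equation}
For $e=0$ we set $\Phi=K^{-1}-D_0^{-1}$ for all $\lambda>0$. In either case $\Phi$ is a real matrix, continuous in $\lambda>0$. Each vector of its kernel gives a solution with multiplier $\exp(2\pi\lambda)$, so that
\begin{equation}\label{ker}
\dim\ker\Phi(\lambda,e)\le\dim\ker\big(\xi_e(2\pi)-\exp(2\pi\lambda)I\big).
\end{equation}

\begin{lemma}\label{lem:limits}
The matrix $S\Phi(\lambda,e)$ is symmetric. Moreover,
\[
\lim_{\lambda\to\infty}S\Phi(\lambda,e)=\sqrt{1-e^2}\,SK^{-1},\qquad
\lim_{\lambda\to0^+}\lambda S\Phi(\lambda,0)=\tfrac12SJ.
\]
\end{lemma}

\begin{proof}
We have $D_l^T=SD_lS$ and $K^T=K=SKS$, and $\mathcal T$ is a symmetric matrix with scalar entries. Hence $\mathcal B^T=S\mathcal BS$, then $G^T=SGS$, and finally $\Phi^T=S\Phi S$. This proves the symmetry.

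As $\lambda\to\infty$, $\mathcal B$ tends to $K^{-1}\mathcal T$ in norm. So $G\to tK$, where $t$ is the $(1,1)$ entry of $\mathcal T^{-1}$. Put $\beta=e/(1+\sqrt{1-e^2})$. The first column of $\mathcal T^{-1}$ is $\big(t(-\beta)^{l-1}\big)_{l\ge1}$, with $t=2/(1+\sqrt{1-e^2})$. Therefore $1-e^2t/2=\sqrt{1-e^2}$, which gives the first limit. The second follows from $\lambda D_0^{-1}=(\lambda+2J)^{-1}\to-J/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Fix $e\in[0,1)$. The symmetric matrix $SJ$ is invertible, and $S$ conjugates it to $-SJ$. So it has $d$ positive and $d$ negative eigenvalues. By Lemmas \ref{lem:one}--\ref{lem:limits}, we can choose $\delta>0$ with the following properties:
\begin{itemize}
\item[(i)] $\exp(2\pi\delta)$ is not a multiplier on $V$ for any eccentricity $e'\in[0,e]$;
\item[(ii)] $\mathcal B$ is invertible at $\lambda=\delta$ for every $e'\in[0,e]$;
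\item[(iii)] $S\Phi(\delta,0)$ has $d$ positive and $d$ negative eigenvalues.
\end{itemize}
By (i) and (ii), $e'\mapsto S\Phi(\delta,e')$ is a continuous path of invertible symmetric matrices. So $S\Phi(\delta,e)$ also has $d$ positive and $d$ negative eigenvalues.

For large $\lambda$, the matrix $S\Phi(\lambda,e)$ has the inertia of $SK^{-1}$. The latter is invertible, with $d-\phi_+$ positive eigenvalues on $V_+$ and $\phi_-$ positive eigenvalues on $V_-$.

The eigenvalues of $S\Phi(\lambda,e)$, arranged in increasing order, are continuous in $\lambda$. At least $|\phi_+-\phi_-|$ of them have opposite signs at $\lambda=\delta$ and for large $\lambda$, so each of these vanishes somewhere in $(\delta,\infty)$. Therefore
\[
\sum_{\lambda>\delta}\dim\ker\Phi(\lambda,e)\ge|\phi_+-\phi_-|,
\]
and the theorem follows from \eqref{ker}.
\end{proof}

\section{The Multipliers at a Spectral Gap}

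The coefficient $1/\rho$ in \eqref{ess} is unbounded as $e\to1$. A change of time removes this difficulty and makes the term containing $K$ autonomous.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $\d\tau=\rho^{-1/2}\d\theta$, so that the period becomes $T=T_e$. In this proof a dot denotes $\d/\d\tau$. Equation \eqref{main} takes the form
\[
\ddot x+C(\tau)\dot x=Kx,\qquad C=-\frac{\rho'}{2\sqrt\rho}\,I+2\sqrt\rho\,J.
\]
Since $\rho'^2=e^2-(\rho-1)^2\le\rho(2-\rho)$ and $\rho\le2$, we have
\begin{equation}\label{C}
\|C\|^2=\frac{\rho'^2}{4\rho}+4\rho\le\frac{2-\rho}4+4\rho\le8.
\end{equation}

Let $\Re z=\gamma$, and let $\mu$ be an eigenvalue of $K|_V$. If $\mu\le0$, then $|z-\mu/z|\ge\Re(z-\mu/z)\ge\gamma\ge5$. If $\mu=s_j^2$, then
\[
\Big|\frac z{z^2-\mu}\Big|=\frac12\Big|\frac1{z-s_j}+\frac1{z+s_j}\Big|\le\frac12\Big(\frac12+\frac15\Big)=\frac7{20}.
\]
As $K$ is Hermitian, it follows that
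\begin{equation}\label{res}
\|z(z^2-K)^{-1}\|\le\frac7{20}\quad\text{on }V,\qquad\text{whenever }\Re z=\gamma.
\end{equation}

Now consider the family of equations
\begin{equation}\label{hom}
\ddot x+\nu C(\tau)\dot x=Kx,\qquad x\in V,\quad 0\le\nu\le1.
\end{equation}
Suppose that one of them has a multiplier of modulus $\exp(\gamma T)$. A corresponding nonzero solution has an expansion
\[
x=\sum_{l\in\Z}x_l\exp(z_l\tau),\qquad z_l=z_0+2\pi il/T,\quad\Re z_0=\gamma.
\]
Use the norm $\|f\|^2=\int_0^T\exp(-2\gamma\tau)|f|^2\d\tau$. Parseval's identity, \eqref{res} and \eqref{C} give
\[
\|\dot x\|\le\frac7{20}\|\ddot x-Kx\|\le\frac{7\sqrt8}{20}\|\dot x\|.
\]
Since $7\sqrt8<20$, the solution is constant. This is impossible, because its multiplier is not $1$.

So no multiplier of \eqref{hom} meets the circle of radius $\exp(\gamma T)$, and the number of multipliers outside this circle does not depend on $\nu$. For $\nu=0$ the multipliers are $\exp(\pm T\sqrt\mu)$, where $\mu$ runs over the eigenvalues of $K|_V$. Exactly $\#\{j:s_j>\gamma\}$ of them lie outside the circle.
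\end{proof}

\begin{corollary}\label{cor:bound}
Suppose that the ERE is spectrally stable for some $e\in[0,1)$. Then on every subspace $V$ as in Theorem \ref{thm:gap},
\[
K\le(4\dim_\C V+3)^2.
\]
\end{corollary}

\begin{proof}
Let $s_1$ be the largest of the $s_j$. We may assume that $s_1>7$. By Theorem \ref{thm:gap}, each $\gamma\in[5,s_1-2]$ lies within distance $2$ of one of $s_2,\dots,s_N$. Comparing lengths gives $s_1-7\le4(N-1)$, that is, $s_1\le4N+3$.
\end{proof}

\section{Instability of the Spiderwebs}

\begin{proof}[Proof of Theorem \ref{thm:web}]
Let the ring $\alpha$ have total mass $M_\alpha$ and radius $r_\alpha$, for $1\le\alpha\le k$. The radii are distinct, since the rings lie on the same rays.

Let $g$ be the rotation by $2\pi/p$, and let $V$ be the fixed space of $\hat g$ in $E$. A vector of $V$ does not move the central body, and on the ring $\alpha$ it has the form
\[
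x_i=(b_\alpha+\sqrt{-1}\,\eta_\alpha)\,a_i,\qquad b_\alpha,\eta_\alpha\in\R.
\]
The only constraints are $\sum M_\alpha r_\alpha^2b_\alpha=\sum M_\alpha r_\alpha^2\eta_\alpha=0$. The reflection in one of the rays acts by $(b,\eta)\mapsto(b,-\eta)$. Hence $V_+=\{\eta=0\}$ and $V_-=\{b=0\}$, and both have dimension $k-1$.

Let $x\in V_-$ be nonzero. Then the numbers $\eta_\alpha$ are not all equal. Let $q(t)$ be obtained from $a$ by rotating the ring $\alpha$ through the angle $t\eta_\alpha$. Since $a$ is a critical point of $W$,
\[
\langle Kx,x\rangle=\frac{\d^2}{\d t^2}W(q(t))\Big|_{t=0}.
\]
Along this path, the only terms of $W$ that vary are the interactions between different rings.

The Taylor coefficients of $(1-z)^{-1/2}$ are positive. So for $0<s<1$,
\[
\big|1-s\exp(\sqrt{-1}\,\psi)\big|^{-1}=\sum_{l\in\Z}c_l(s)\cos l\psi,\qquad c_l(s)>0,
\]
with coefficients that decay exponentially in $|l|$. Summing over the vertices, the interaction of two rings with $r_\alpha<r_\beta$ equals
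\[
\frac{M_\alpha M_\beta}{r_\beta}\sum_{l\in\Z}c_{lp}(r_\alpha/r_\beta)\cos\big(lp\,t(\eta_\alpha-\eta_\beta)\big).
\]
Its second derivative at $t=0$ is a negative multiple of $(\eta_\alpha-\eta_\beta)^2$. Thus $K$ is negative definite on $V_-$.

By \eqref{KL}, $K$ is then positive definite on $V_+=JV_-$. So $K$ is invertible on $V$, with $\phi_-=k-1$ and $\phi_+=0$. Theorem \ref{thm:index} completes the proof.
\end{proof}

\section{The Dominant Mass in Ring Systems}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
As before, $M_\alpha$ and $r_\alpha$ are the total mass and the radius of the ring $\alpha$. Hypothesis \eqref{hyp} implies $p\ge200$. Applying it once more gives $p\ge460$, so $\log p>6$.

\medskip
{\bf Step 1.} {\it A bound for $L$.} Let $g$ be the rotation by $2\pi/p$. The space $E\otimes\C$ is the orthogonal sum of the eigenspaces of $\hat g$, and each of them is invariant under $K$ and $J$.

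Each eigenspace has dimension at most $2k$. Indeed, a vector in it is determined by the displacement of one body in each ring: the symmetry gives the other bodies of the rings, and orthogonality to the translations gives the central body.

Corollary \ref{cor:bound} now shows that $K\le(8k+3)^2\le121k^2$ on $E$. By \eqref{KL}, $L\le242k^2$ on $E$. Since $L\le1$ on the orthogonal complement of $E$,
\begin{equation}\label{ell}
L\le\ell:=242k^2\quad\text{on }\C^n.
\end{equation}
Testing \eqref{ell} on the displacement of a single body gives
\begin{equation}\label{row}
\sum_{j\ne i}\frac{m_j}{|a_i-a_j|^3}\le\ell\qquad\text{for every }i.
\end{equation}

\medskip
{\bf Step 2.} {\it A heavy ring has a large radius.} Test \eqref{ell} on the vector that equals $\exp(2\pi\sqrt{-1}\,j\lfloor p/2\rfloor/p)$ at the $j$-th vertex of the ring $\alpha$ and vanishes elsewhere. Its squared norm is $M_\alpha$. In \eqref{L} keep only the $p$ pairs of adjacent vertices of this ring. Their distance is at most $2\pi r_\alpha/p$, and the squared modulus of the difference of the two values is at least $4\cos^2(\pi/2p)>3.99$. Therefore
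\[
\ell M_\alpha\ge3.99\,p\Big(\frac{M_\alpha}p\Big)^2\Big(\frac p{2\pi r_\alpha}\Big)^3.
\]
As $242(2\pi)^3/3.99<15100$, we obtain
\begin{equation}\label{kappa}
M_\alpha\le\frac\kappa k\,r_\alpha^3,\qquad\kappa:=\frac{15100\,k^3}{p^2}.
\end{equation}
By H\"older's inequality, $\sum M_\alpha^{5/3}\ge k^{-2/3}M_*^{5/3}$ and $\sum M_\alpha^{2/3}\le k^{1/3}M_*^{2/3}$. Hence \eqref{kappa} gives
\begin{equation}\label{two}
\sum_\alpha M_\alpha r_\alpha^2\ge\kappa^{-2/3}M_*^{5/3},\qquad
\sum_\alpha\frac{M_\alpha}{r_\alpha}\le\kappa^{1/3}M_*^{2/3}.
\end{equation}

\medskip
{\bf Step 3.} {\it A bound for the potential.} Fix a body $i$ in the ring $\alpha$, and fix a ring $\beta$. Order the bodies of the ring $\beta$ by their angular distances $\psi_0\le\dots\le\psi_{p-1}\le\pi$ from $a_i$. Since they are equally spaced, $\psi_j\ge j\pi/p$. The distance from $a_i$ to the $j$-th body is therefore at least
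\[
(r_\alpha+r_\beta)\sin(\psi_j/2)\ge\frac{r_\alpha\,j}p.
\]
So the bodies with $j\ge1$ contribute at most $M_\beta(1+\log p)/r_\alpha$ to the potential at $a_i$.

For $\beta=\alpha$, the body with $j=0$ is the body $i$ itself. For $\beta\ne\alpha$, let $\Delta_\beta$ be the distance from $a_i$ to the body with $j=0$. H\"older's inequality and \eqref{row} give
\[
\sum_{\beta\ne\alpha}\frac{M_\beta/p}{\Delta_\beta}
\le\Big(\sum_{\beta\ne\alpha}\frac{M_\beta/p}{\Delta_\beta^3}\Big)^{1/3}\Big(\frac{M_*}p\Big)^{2/3}
\le\Big(\frac\ell{p^2}\Big)^{1/3}M_*^{2/3}
\le\frac13\kappa^{1/3}M_*^{2/3}.
\]
Now sum over all bodies of the rings and add the interaction with the central body. Using \eqref{two}, we find
\begin{align}
U(a)&\le\Big(m_0+\frac{1+\log p}2M_*\Big)\sum_\alpha\frac{M_\alpha}{r_\alpha}+\frac16\kappa^{1/3}M_*^{5/3}\notag\\
&\le\kappa^{1/3}M_*^{2/3}\Big(m_0+\Big(\frac12\log p+\frac23\Big)M_*\Big).\label{U}
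\end{align}

\medskip
{\bf Step 4.} {\it Conclusion.} Taking the mass inner product of \eqref{cc} with $a$ gives $U(a)=\sum_\alpha M_\alpha r_\alpha^2$. Comparing \eqref{U} with the first inequality of \eqref{two}, we get
\[
M_*\le\kappa m_0+\kappa\Big(\frac12\log p+\frac23\Big)M_*.
\]
Since $\log p>6$, we have $\frac12\log p+\frac23<0.62\log p$. By \eqref{hyp}, $\kappa\log p\le0.3775$. So the last term is less than $0.24\,M_*$, and
\[
M_*\le\frac{\kappa\,m_0}{0.76}\le\frac{2\cdot10^4\,k^3}{p^2}\,m_0.
\]
In particular $m_0>0$. Finally, \eqref{hyp} gives $p^2/(2\cdot10^4k^3)\ge2\log p>12$.
\end{proof}

\end{document}
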